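# Stratified sampling in the convex order beyond guillotine partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstein, Rinott and Scarsini proved that stratification improves Monte Carlo integration of monotone functions for every convex loss, provided the strata arise from successive coordinate cuts. We remove this restriction in two settings: all rectangular tilings in two coordinates, and all sufficiently fine box partitions in any dimension under a strictly MTP₂ density. The sample size must exceed a threshold that depends neither on the integrand nor on the loss. Above it the comparison is exact. Both results follow from a covariance criterion for the convex order that applies to strata of any shape.

## 1. Known and new results

Let $U$ be a random vector in $[0,1]^d$. A finite partition $\mathcal B$ is *$n$-admissible* if every $k_B=n\mathbb P(U\in B)$ is a positive integer. The stratified estimator of $\mathbb Ef(U)$ is
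$$W^{\mathcal B}=\frac1n\sum_{B\in\mathcal B}\sum_{j=1}^{k_B}\bigl(f(V_j^B)+\varepsilon_j^B\bigr).$$
Here $V_j^B$ has the law of $U$ given $U\in B$, the errors are identically distributed and centred (possibly zero), and all variables are independent. We assume $f(U)$ is integrable. We write $X\le_{\rm cx}Y$ if $\mathbb E\phi(X)\le\mathbb E\phi(Y)$ for all convex $\phi$. "Increasing" means non-decreasing.

A law is MTP₂ (TP₂ if $d=2$) if it has a density, with respect to a product measure, satisfying $p(x)p(y)\le p(x\vee y)p(x\wedge y)$. We use two facts from Karlin and Rinott [6].

* **(F1)** An MTP₂ law conditioned on a sublattice is associated: bounded increasing functions have nonnegative covariance.
* **(F2)** For a positive continuous MTP₂ density, marginal and conditional densities are MTP₂, and $\mathbb E[F(U)\mid U_i=x]$ is increasing in $x$ for bounded increasing $F$.

### Previous results

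A *cut* splits one stratum by a hyperplane $x_j=\text{const}$. The best previous result that I know is the following.

> **Theorem** (Goldstein, Rinott and Scarsini [3, Theorem 4.6]). Let $U$ be MTP₂, let $\mathcal C$ be a partition into sublattices, and let the $n$-admissible partition $\mathcal B$ arise from $\mathcal C$ by successive cuts. Then $W^{\mathcal B}\le_{\rm cx}W^{\mathcal C}$ for all increasing $f:[0,1]^d\to[0,1]$.

They point out that some tilings of the square cannot be reached in this way [3, Figure 1]. The standard example is the pinwheel of four rectangles around a fifth. They also show that the comparison fails for general non-monotone $f$.

The case of $\{0,1\}$-valued observations goes back to Hoeffding [5]. The sequel [4] compares random allocations through stochastic majorization, rather than through refinement. The related Harris-type inequality of Gladkov [2, Theorem 3.2] concerns decision trees, and so again successive cuts.

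### New results

Let $C$ be a stratum that is a sublattice. Choose two coordinates and divide each of these two axes into finitely many intervals. This divides $C$ into cells $C_{\alpha\beta}$ with conditional probabilities $m_{\alpha\beta}$. A *tile* is a union of cells whose indices form a product of two integer intervals. A *planar step* replaces $C$ by an **arbitrary** partition into tiles.

The step is *$\delta$-regular* if each tile has conditional probability at least $\delta$, the row and column sums $m_{\alpha\cdot},m_{\cdot\beta}$ are positive, and
$$\delta\le \frac{m_{\alpha\beta}}{m_{\alpha\cdot}\,m_{\cdot\beta}}\le\frac1\delta .$$
The ratio equals $1$ when $C$ is a box and the coordinates are independent. Every planar step whose cells have positive probability is $\delta$-regular for some $\delta>0$.

**Theorem 1.** *For each $\delta\in(0,1)$ there is $n_0(\delta)$ with the following property. Let $U$ be MTP₂ and let $\mathcal C$ be a partition into sublattices. Suppose the $n$-admissible partition $\mathcal B$ arises from $\mathcal C$ by finitely many steps, each of which is*

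* *a cut, or*
* *a $\delta$-regular planar step applied to a stratum $C$ with $k_C\ge n_0(\delta)$.*

*Then $W^{\mathcal B}\le_{\rm cx}W^{\mathcal C}$ for every increasing $f$.*

This contains the theorem of [3]. For the uniform law on the square it covers **every** tiling by rectangles of area at least $\delta$, for all admissible $n\ge n_0(\delta)$.

**Theorem 2.** *Let $U$ have a positive $C^2$ density $p$ on $[0,1]^d$ with $\partial_i\partial_j\log p>0$ for $i\ne j$. There is $\eta(p)>0$, and for each $\delta\in(0,1)$ there is $n_0(p,\delta)$, with the following property. Let $n\ge n_0(p,\delta)$, and let $\mathcal B$ be **any** $n$-admissible partition into axis-parallel boxes with sides at most $\eta(p)$ and probabilities at least $\delta$. Then for every increasing $f$, $W^{\mathcal B}$ is smaller in the convex order than the unstratified estimator.*

The thresholds come from a compactness argument and are not explicit. I do not know whether they can be removed from Theorems 1 and 2.

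To state the underlying criterion, let $\nu_1,\dots,\nu_b$ be integrable laws on $\mathbb R$, with $b\ge2$. Let $k_1,\dots,k_b$ be positive integers with sum $n$, and put $\pi_i=k_i/n$ and $D=b-1$. Let $S_{\rm str}$ be a sum of $n$ independent variables, $k_i$ of which have law $\nu_i$. Let $S_{\rm iid}$ be a sum of $n$ independent variables with law $\sum_i\pi_i\nu_i$. Define
$$a(s)=\bigl(\nu_i(s,\infty)\bigr)_{i\le b},\qquad Q(a,a')=\sum_i\pi_ia_ia_i'-\Bigl(\sum_i\pi_ia_i\Bigr)\Bigl(\sum_i\pi_ia_i'\Bigr),$$
and $\|a\|=Q(a,a)^{1/2}$. A *contrast* is a linear form on $\mathbb R^b$ whose coefficients sum to zero. We write $|\cdot|$ for the Euclidean norm of a vector or of the coefficients of a form.

**Theorem 3.** *For each $\delta\in(0,1)$ there is $n_1(\delta)$ with the following property. Suppose all $\pi_i\ge\delta$. Suppose there are contrasts $u_1,\dots,u_D$, coloured with at most two colours, such that*

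1. *$\delta|\lambda|\le|\sum_r\lambda_ru_r|\le|\lambda|/\delta$ for all $\lambda\in\mathbb R^D$;*
2. *$u_r(a(s))\ge0$ for all $r,s$;*
3. *$Q(a(s),a(t))\ge\delta\,u_r(a(s))\,u_{r'}(a(t))$ for all $s,t$, whenever $r,r'$ have the same colour (including $r=r'$).*

*If $n\ge n_1(\delta)$, then $S_{\rm str}\le_{\rm cx}S_{\rm iid}$.*

**Corollary 4.** *Suppose all $\pi_i\ge\delta$ and $Q(a(s),a(t))\ge\delta\|a(s)\|\,\|a(t)\|$ for all $s,t$. Then $S_{\rm str}\le_{\rm cx}S_{\rm iid}$ once $n$ exceeds a threshold depending only on $\delta$.*

The convex order is preserved under adding an independent variable. We may therefore ignore the errors $\varepsilon_j^B$ and refine one stratum at a time.

## 2. Proof of Theorem 3

In this section $c$ and $K$ denote positive constants that depend only on $\delta$ and may change from line to line. Note that $b\le1/\delta$.

We write the difference of expected losses as a positive term plus an error. Lemma 5 absorbs the error, except for allocations within a bounded distance of $k$. Lemma 6 shows that these allocations cannot dominate.

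### 2.1 An interpolation formula

The two sums have equal means, so it suffices to treat $\phi(x)=(x-x_0)_+$. Define a linear functional on homogeneous polynomials of degree $n$ in $z_1,\dots,z_b$ by
$$\Psi(z^N)=\int\phi\,d(\nu_1^{*N_1}*\dots*\nu_b^{*N_b}).$$
Put $\bar z=\sum_i\pi_iz_i$ and $y_i=z_i-\bar z$. We also write $Q$ for the polynomial $Q(z,z)=\sum_i\pi_iy_i^2$. The goal is $\Psi(\bar z^n-z^k)\ge0$.

Let $z^N$ have degree $n-2$, and let $Y$ have the corresponding convolution law. The identity $(x+x'-v)_+=\int1_{x>s}1_{x'>v-s}\,ds$ gives, for linear forms $u,u'$,
$$\Psi(uu'z^N)=\mathbb E\int u(a(s))\,u'(a(x_0-Y-s))\,ds. \tag{1}$$
Write $r\sim r'$ for equal colours, and set $\mu(N)=\Psi(Qz^N)$. Hypotheses 2 and 3 give
$$0\le\delta\,\Psi(u_ru_{r'}z^N)\le\mu(N)\qquad(r\sim r'). \tag{2}$$

For $0\le t\le1$ define the probability generating functions
$$F_t=\prod_i(\bar z+ty_i)^{k_i},\qquad \rho_t=\prod_i(\bar z+ty_i)^{k_i-1},\qquad\sigma_t=\bar z^{\,b-2}\rho_t .$$
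Then $F_0=\bar z^n$, $F_1=z^k$, and
$$-\partial_tF_t=-n\rho_t\sum_i\pi_iy_i\prod_{j\ne i}(\bar z+ty_j).$$
Expand the sum in powers of $t$. Since $\sum_i\pi_iy_i=0$, the constant term vanishes and the linear term is $-tQ\bar z^{\,b-2}$.

Every other term contains at least three factors $y_j$. Express these factors in the basis $u_r$. Among any three basis elements, two have the same colour, and the third vanishes at $\mathbf 1=(1,\dots,1)$. Hence
$$-\partial_tF_t=nt\Bigl(Q\sigma_t+t\sum_{r\sim r'}u_ru_{r'}E_{rr',t}\,\rho_t\Bigr), \tag{3}$$
where $E_{rr',t}$ is homogeneous of degree $b-2$, has coefficients bounded by $K$, and satisfies $E_{rr',t}(\mathbf 1)=0$.

If $b=2$ there are no $E$ terms. Then (1) and (3) prove the comparison for every $n$ whenever $Q(a(s),a(t))\ge0$ for all $s,t$. In particular they prove it when $\nu_1,\nu_2$ are stochastically ordered, as also follows from [3, Lemma 4.5]. From now on let $D\ge2$.

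Write $P[N]$ for the coefficient of $z^N$ in $P$, and put
$$\epsilon_t(N)=\frac t\delta\sum_{r\sim r'}\bigl|(E_{rr',t}\rho_t)[N]\bigr|,$$
$$g(N)=\int_0^1nt\,\sigma_t[N]\,dt,\qquad e(N)=\int_0^1nt\,\epsilon_t(N)\,dt .$$
By (2) and (3),
$$\Psi(\bar z^n-z^k)\ge\sum_N\bigl(g(N)-e(N)\bigr)\mu(N). \tag{4}$$

### 2.2 Estimates for the weights

Put $w=|N-k|$. Since $\sum_iN_i=n-2$, we have $w\ge1$.

**Lemma 5.** *There is $R=R(\delta)$ such that, for $n$ sufficiently large in terms of $\delta$,*
$$e(N)\le\tfrac12g(N)+K1_{w\le R}, \tag{5}$$
$$g(N)\ge cL^{2-D}\quad\text{if } w\le L\text{ and }R\le L\le\sqrt n/2. \tag{6}$$

*Proof.* **A local estimate.** We use Cramér's exponential tilting. Put $\tau=n(1-t)$. The polynomial $\rho_t$ generates a sum $Z$ of independent random unit vectors. There are $k_i-1$ summands of type $i$, each equal to $\mathbf e_j$ with probability $t1_{i=j}+(1-t)\pi_j$. Thus $|\mathbb EZ-k|\le K$.

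On $V=\{\theta\in\mathbb R^b:\sum_j\theta_j=0\}$ define $\Lambda(\theta)=\log\mathbb Ee^{\theta\cdot(Z-\mathbb EZ)}\ge0$, and let $\mathbb P_\theta$ be the tilted law. For $|\theta|\le1$, a tilted summand of type $i$ equals $\mathbf e_i$ with probability at least $c$. It equals each other $\mathbf e_j$ with probability between $c(1-t)$ and $K(1-t)$.

Identify the lattice containing $Z$ with $\mathbb Z^D$ by dropping the last coordinate. For $n\ge2/\delta$, the tilted sum then has these properties:

* its covariance satisfies $c\tau I\le\Sigma_\theta\le K\tau I$;
* the third absolute central moments of the summands add up to at most $K\tau$;
* its characteristic function has modulus at most $e^{-c\tau|\xi|^2}$ on $[-\pi,\pi]^D$.

For the last bound, a summand with probabilities $q_j$ has squared characteristic modulus $1-\sum_{j,l}q_jq_l(1-\cos(\xi_j-\xi_l))$, where $\xi_b=0$. Apply this to the summands of type $b$.

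Lyapunov's theorem, Fourier inversion and dominated convergence now give
$$\mathbb P_\theta(Z=x')=(1+o(1))(2\pi)^{-D/2}(\det\Sigma_\theta)^{-1/2}\qquad(\tau\to\infty),$$
uniformly in all parameters and in lattice points $x'$ within distance $2b$ of the tilted mean.

Suppose $w\le\eta\tau$, where $\eta$ is small. In particular $\tau\ge1/\eta$. Consider the points $N-M$ with $M\in\mathbb Z_+^b$ and $\sum_jM_j=b-2$, and fix one such point $x$. The Hessian of $\Lambda$ is comparable to $\tau I$ on the unit ball of $V$, and $|x-\mathbb EZ|\le Kw$. So some $\theta$ with $|\theta|\le Kw/\tau$ has tilted mean $x$. We have
$$\rho_t[x']=e^{\Lambda(\theta)-\theta\cdot(x'-\mathbb EZ)}\,\mathbb P_\theta(Z=x').$$
It follows that all ratios $\rho_t[N-M]/\rho_t[x]$ tend to $1$ uniformly as $\eta\to0$, and that
$$\sigma_t[N]\ge c\tau^{-D/2}e^{-Kw^2/\tau}\qquad(w\le\eta\tau). \tag{7}$$
The coefficients of each $E_{rr',t}$ sum to zero. We can therefore fix $\eta=\eta(\delta)$ so that $\epsilon_t(N)\le\sigma_t[N]/4$ whenever $w\le\eta\tau$.

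**Consequences.** Every coefficient of $\bar z^{\,b-2}$ is at least $\delta^{b-2}$, so $\epsilon_t(N)\le Kt\sigma_t[N]$ always. Choose $t_0=t_0(\delta)>0$ with $Kt_0\le1/4$. Then
$$e(N)\le\tfrac14g(N)+Kh(N),\qquad h(N)=\int_{\{t\ge t_0,\ \tau<w/\eta\}}n\sigma_t[N]\,dt\le w/\eta. \tag{8}$$
Integrating (7) over $T\le\tau\le2T$ gives
$$g(N)\ge cT^{1-D/2}e^{-Kw^2/T}\qquad(w/\eta\le T\le n/4). \tag{9}$$
Taking $T=L^2$ proves (6), provided $R\ge1/\eta$. By (8), it remains to show that $Kh(N)\le g(N)/4$ for $w>R$.

**The range $R<w\le\eta'n$.** Here $\eta'\le\eta/4$ will be chosen below. Taking $T=\min(w^2,n/4)$ in (9) gives
$$g(N)\ge cw^{-D}e^{-K\eta'w}.$$
For $\tau<w/\eta$, apply Chernoff's bound, using $\Lambda(\theta)\le K\tau|\theta|^2$ with $|\theta|$ a small multiple of $\eta$. This gives $\sigma_t[N]\le Ke^{-cw}$, and so $h(N)\le Kwe^{-cw}$. None of these constants depends on $\eta'$. Choosing first $\eta'$ small and then $R$ large settles this range.

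**The range $w>\eta'n$.** Evaluate at $z_j^*=N_j/((n-2)\pi_j)$, with the convention $0^0=1$. At this point $\bar z=1$, $-1\le y_j\le1/\delta$, and $Q\ge c$. Since $1+x\le e^{x-cx^2}$ on $[-1,1/\delta]$ and $\sum_ik_iy_i=0$,
$$\sigma_t[N](z^*)^N\le\sigma_t(z^*)\le Ke^{-cn}\qquad(t\ge t_0).$$
On the other hand, $\sigma_0[N](z^*)^N$ is the probability of $N$ under the multinomial law with mean $N$. Since $N$ is a mode of that law, this probability is at least $n^{-b}$.

For $t\le1/n$ we have $\sigma_t[N]\ge(1-t)^n\sigma_0[N]\ge\sigma_0[N]/4$. Thus $g(N)\ge\sigma_0[N]/(8n)$, and
$$h(N)/g(N)\le Kn^{b+2}e^{-cn}.$$
This tends to zero, which completes the proof. ∎

### 2.3 A Liouville lemma

Let $\mathbb L=\{x\in\mathbb Z^b:\sum_jx_j=-2\}$. We regard nonnegative functions on $\mathbb L$ as measures.

**Lemma 6.** *Let $u_1,\dots,u_D$ be a basis of the contrasts, with $D\ge2$. Put $P_0=Q$ and $P_r=u_r^2$. Let $H_0,\dots,H_D$ be nonnegative functions on $\mathbb L$ with $\delta H_r\le H_0$ and $H_0(\{|x|\le L\})=O(L^{D-2})$ as $L\to\infty$. Suppose*
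$$\sum_MP_r[M]H_{r'}(x+M)=\sum_MP_{r'}[M]H_r(x+M) \tag{10}$$
*for all $0\le r,r'\le D$ and all $x\in\mathbb Z^b$ with coordinate sum $-4$. Then $H_0=0$.*

*Proof.* Suppose $H_0\ne0$. The function $m(L)=L^{3/2-D}H_0(\{|x|\le L\})$ is bounded and positive for large $L$. Choose $L_j\ge j$ with $m(L_j)\ge\frac12\sup_{L\ge j}m(L)$.

Push each $H_r$ forward by $x\mapsto x/L_j$, and divide by $H_0(\{|x|\le L_j\})$. Along a subsequence these measures converge vaguely to measures $H_r^*$ supported on $V$. They satisfy $\delta H_r^*\le H_0^*$ and
$$H_0^*(\{|x|\le1\})\ge1,\qquad H_0^*(\{|x|<L\})\le2L^{D-3/2}\quad(L\ge1). \tag{11}$$

Each $P_r$ is a sum of products of two contrasts. For smooth compactly supported $\chi$, Taylor's formula therefore gives
$$L^2\sum_MP_r[M]\chi\bigl((x-M)/L\bigr)=(P_r(\partial)\chi)(x/L)+O(1/L),$$
with the error supported in $|x|=O(L)$. Test (10) against $\chi(x/L_j)$ and pass to the limit. This gives $P_r(\partial)H_{r'}^*=P_{r'}(\partial)H_r^*$ as tempered distributions.

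Use coordinates on $V$ in which the coefficient vectors of the $u_r$ form the standard basis. For $1\le r,r'\le D$ the identities become
$$\partial_r^2H_{r'}^*=\partial_{r'}^2H_r^*,\qquad\partial_r^2H_0^*=Q(\partial)H_r^*. \tag{12}$$

For $s\in(0,\infty)^D$, let $\gamma_s$ be the centred product Gaussian density with standard deviations $s_r$. It satisfies $\partial_{s_r}\gamma_s=s_r\partial_r^2\gamma_s$. Put
$$\psi_r(s)=s_r\int\gamma_s\,dH_r^*\ge0\qquad(1\le r\le D).$$
By (12), $\partial_{s_{r'}}\psi_r=\partial_{s_r}\psi_{r'}$. Hence $(\psi_r)$ is the gradient of a coordinatewise increasing function $\Phi$.

Pointwise, $s_r\gamma_s$ increases with $s_r$, so $\psi_r$ does too. Thus for $L\ge1$,
$$\Phi(L\mathbf 1)-\Phi(\mathbf 1)\ge\Phi(\mathbf 1+(L-1)\mathbf e_r)-\Phi(\mathbf 1)\ge(L-1)\psi_r(\mathbf 1).$$
But (11) gives $\psi_{r'}(L\mathbf 1)=O(L^{-1/2})$ for every $r'$, so the left side is $O(\sqrt L)$. Therefore $\psi_r(\mathbf 1)=0$, that is, $H_r^*=0$ for all $r\ge1$.

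By (12), $\int\gamma_s\,dH_0^*$ is then independent of $s$. By (11) it is positive, and it is $O(L^{-3/2})$ at $s=L\mathbf 1$. This is a contradiction. ∎

### 2.4 Conclusion

Suppose Theorem 3 fails for a fixed $\delta$. Then there are instances with $n\to\infty$ and $\Psi(\bar z^n-z^k)<0$. By (4) and (5),
$$\sum_Ng(N)\mu(N)<K\mu(\{w\le R\}).$$
In particular $\mu(\{w\le R\})>0$. Multiply $\Psi$ by a positive constant to make this mass equal to $1$. By (6),
$$\mu(\{w\le L\})\le KL^{D-2}\qquad(R\le L\le\sqrt n/2).$$

Pass to a subsequence on which $b$ is constant and $\pi$ and the $u_r$ converge. By hypothesis 1, the limits of the $u_r$ form a basis. By (2) and the last bound, we may also assume that $\Psi(P_rz^{k+x})$ converges to a limit $H_r(x)$ for each $r$ and each $x\in\mathbb L$. These expressions are defined for large $n$ because $k_i\ge\delta n$.

The limits satisfy (10), since before taking limits both sides equal $\Psi(P_rP_{r'}z^{k+x})$. They satisfy the other hypotheses of Lemma 6 as well, yet $H_0(\{|x|\le R\})=1$. This contradiction proves Theorem 3. ∎

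**Proof of Corollary 4.** If every $\|a(s)\|$ is zero, the $\nu_i$ coincide. Otherwise take $v_1=a(s_0)/\|a(s_0)\|$, and extend it to a $Q$-orthonormal basis $v_1,\dots,v_D$ of $\mathbb R^b$ modulo constants. Put $u_1=Q(v_1,\cdot)$ and $u_r=Q(v_1+\delta v_r,\cdot)$ for $r\ge2$. Then $0\le u_r(a(s))\le2\|a(s)\|$. Theorem 3 applies with one colour and a parameter depending only on $\delta$. ∎

## 3. Planar tilings

A *full cut* of a tiling is a line that crosses the whole square along tile boundaries. The next lemma attaches contrasts to the maximal boundary segments. For constant density, its Gram matrix consists of the grounded Laplacians of the two electrical networks that Brooks, Smith, Stone and Tutte [1] associate with a tiling.

**Lemma 7.** *Let $p$ be a TP₂ probability density on $[0,1]^2$ with $\delta\le p\le1/\delta$. Let rectangles $R_i=I_i\times J_i$, $1\le i\le b$, tile the square, where $b\ge2$ and $\pi_i=\int_{R_i}p\ge\delta$. For bounded increasing $F$, put $a_i^F=\pi_i^{-1}\int_{R_i}Fp$. Then*
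$$Q(a^F,a^{F'})\ge0\quad\text{for all bounded increasing }F,F'.$$
*If there is no full cut, there are two-coloured contrasts satisfying hypotheses 1–3 of Theorem 3 for all the vectors $a^F$, with a parameter depending only on $\delta$.*

*Proof.* Constants $c,K$ again depend only on $\delta$. Every tile side has length at least $\delta^2$.

**Walls.** Take the maximal horizontal and vertical segments formed by tile sides in the interior of the square. Break the vertical ones at each point where four tiles meet. Call the resulting segments *walls*.

Each interior tile side lies in exactly one wall. On either side of a wall, the adjacent tile sides partition it. Each wall endpoint is flanked by two tile corners, and this accounts exactly once for every tile corner other than the four corners of the square. Hence there are $(4b-4)/4=D$ walls.

For a horizontal wall $r$ at height $y_r$, put
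$$c_{ri}=\pm\int_{I_i}p(x,y_r)\,dx$$
if $R_i$ has a side in that wall, with $+$ for tiles above it and $-$ for tiles below. Otherwise put $c_{ri}=0$. Treat vertical walls in the same way, with $+$ on the right. Then $u_r(z)=\sum_ic_{ri}z_i$ is a contrast.

**Positivity.** Suppose $R_i$ lies directly above the horizontal wall $r$. By TP₂, for $y\ge y_r$ the normalized density $p(\cdot,y)$ on $I_i$ stochastically dominates the normalized density $p(\cdot,y_r)$. Thus
$$|c_{ri}|\,a_i^F\ge\int_{I_i}F(x,y_r)p(x,y_r)\,dx .$$
The reverse inequality holds for tiles below. Summing gives $u_r(a^F)\ge0$. Vertical walls are symmetric.

For $F=y$ and a horizontal wall, $u_r(a^F)=\sum_i|c_{ri}|\,|a_i^F-y_r|\ge c$. The same holds for $F=x$ and a vertical wall. So $a^*=a^{x+y}$ satisfies $u_r(a^*)\ge c$ for every $r$.

**The Gram matrix.** Put $v_r=(c_{ri}/\pi_i)_i$, so that $u_r=Q(v_r,\cdot)$, and let
$$\Gamma_{rr'}=Q(v_r,v_{r'})=\sum_ic_{ri}c_{r'i}/\pi_i .$$
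We claim that $\Gamma_{rr'}\le0$ for $r\ne r'$.

For parallel walls, a tile with sides in both has opposite signs for the two. Thus $\Gamma_{rr'}\le0$, and $\Gamma_{rr'}\le-c$ if such a tile exists.

For perpendicular walls, either no tile contributes or exactly two do. In the second case both tiles have a corner at the meeting point $(x_0,y_0)$ of the walls. For one tile it is the southwest or northeast corner, and the product of signs is positive. On that tile TP₂ gives
$$p(x,y_0)p(x_0,y)\le p(x_0,y_0)p(x,y).$$
Integrating over the tile shows that it contributes at most $p(x_0,y_0)$. For the other tile the point is the northwest or southeast corner. The product of signs is negative and the TP₂ inequality is reversed, so that tile contributes at most $-p(x_0,y_0)$. This proves the claim.

**Inversion.** For $\lambda\in\mathbb R^D$, the claim and the Cauchy–Schwarz inequality give
$$\lambda^{\mathsf T}\Gamma\lambda\ge\Bigl\|\sum_r|\lambda_r|v_r\Bigr\|^2\ge\frac{\bigl(\sum_r|\lambda_r|u_r(a^*)\bigr)^2}{\|a^*\|^2}\ge c|\lambda|^2 .$$
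Also $\Gamma\le KI$. This proves hypothesis 1. Since there are $D$ walls, the $v_r$ form a basis modulo constants, and
$$Q(a,a')=\sum_{r,r'}(\Gamma^{-1})_{rr'}u_r(a)u_{r'}(a'),\qquad\Gamma^{-1}=K^{-1}\sum_{j\ge0}(I-\Gamma/K)^j. \tag{13}$$
Every matrix in the series has nonnegative entries. This proves $Q(a^F,a^{F'})\ge0$.

**Connectivity.** Suppose there is no full cut. Colour the walls by direction, and join two parallel walls if some tile has a side in each.

The horizontal walls met by a generic vertical line are connected to one another. Now move this line across an abscissa $x_0\in(0,1)$. Since $x=x_0$ is not a full cut, some tile straddles it. This tile has an interior horizontal side, because a tile of full height would produce a full cut. The wall containing that side is met both before and after the move.

So all horizontal walls are connected, and the same argument applies to vertical walls. Using paths of length at most $D$ in (13), we get $(\Gamma^{-1})_{rr'}\ge c$ for walls of the same colour. This proves hypothesis 3. ∎

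**Proof of Theorem 1.** Every stratum produced is a sublattice, and every intermediate partition is admissible. It suffices to treat one step.

For a cut, (F1) shows that the laws of $f(U)$ on the two pieces are stochastically ordered. The case $b=2$ in Section 2.1 gives the comparison for every sample size.

For a planar step, redraw the grid in the unit square with column widths $m_{\alpha\cdot}$ and row heights $m_{\cdot\beta}$, using half-open cells. On cell $(\alpha,\beta)$ put
$$p=\frac{m_{\alpha\beta}}{m_{\alpha\cdot}m_{\cdot\beta}},\qquad F_s=\mathbb P(f(U)>s\mid U\in C_{\alpha\beta}).$$
By (F1), applied to the union of the four cells in two rows and two columns, $p$ is TP₂. By (F1), applied to the union of two adjacent cells, $F_s$ is increasing. If $\nu_i$ is the law of $f(U)$ on tile $i$, then $a(s)=a^{F_s}$.

Perform full cuts, within the successive pieces, for as long as possible. These are covered by the first case. Each remaining piece is a single tile or a rectangle tiled with no full cut. After rescaling, its density lies in $[\delta^2,\delta^{-2}]$, its tiles have probability at least $\delta$, and its sample size is at least $\delta k_C$. Lemma 7 and Theorem 3 apply to every such piece once $k_C\ge n_0(\delta)$. ∎

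## 4. Box partitions in any dimension

In this section constants depend only on $p$. Write $P$ for the law of $U$, $|A|$ for Lebesgue measure, and $v(A)=\min(P(A),1-P(A))$. The hypotheses of Theorem 2 are preserved by the reflection $x\mapsto\mathbf 1-x$.

**Lemma 8.** *There is $c_0\in(0,1]$ such that $P(A\cap A')-P(A)P(A')\ge c_0\,v(A)v(A')$ for all increasing sets $A,A'$.*

*Proof.* We first show that for all $i,j$ and $s,t\in[0,1]$,
$$\operatorname{Cov}(1_{U_i>s},1_{U_j>t})\ge c\,s(1-s)\,t(1-t). \tag{14}$$
For $i=j$ this follows from the lower bound on $p$. For $i\ne j$, the function $pe^{-cx_ix_j}$ is MTP₂ for small $c$. By (F2), the density $q$ of $(U_i,U_j)$ therefore satisfies
$$q(x',y')q(x,y)-q(x,y')q(x',y)\ge c(x'-x)(y'-y)$$
for $x<x'$ and $y<y'$. Integrating over $x<s<x'$ and $y<t<y'$ gives (14).

Let $F_i(x)=P(A\mid U_i=x)$ and $F_j'(x)=P(A'\mid U_j=x)$. Conditioning first on $U_i$ and then on $U_j$, facts (F1) and (F2) give
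$$\operatorname{Cov}(1_A,1_{A'})\ge\operatorname{Cov}(F_i(U_i),1_{A'})\ge\operatorname{Cov}(F_i(U_i),F_j'(U_j)).$$
By (14), the last term is at least $c\int s(1-s)\,dF_i(s)\int t(1-t)\,dF_j'(t)$. Also
$$\operatorname{Cov}(1_A,U_i)=\int\operatorname{Cov}(1_{U_i>s},U_i)\,dF_i(s)\le K\int s(1-s)\,dF_i(s).$$
Since $i$ and $j$ are arbitrary, it suffices to prove $\sum_i\operatorname{Cov}(1_A,U_i)\ge c\,v(A)$.

By complementation and reflection, assume $P(A)\le1/2$. Fix $\epsilon>0$ with $P([\epsilon,1]^d)>1/2$. Then $A$ misses $[0,\epsilon]^d$. Put $h(x)=\min(\epsilon,\max_ix_i)$. The function $\sum_ix_i-h(x)$ is increasing, and $h=\epsilon$ on $A$. So
$$\sum_i\operatorname{Cov}(1_A,U_i)\ge\operatorname{Cov}(1_A,h)=P(A)\bigl(\epsilon-\mathbb Eh(U)\bigr)\ge cP(A).\qquad∎$$

**Proof of Theorem 2.** Let all boxes have sides at most $\eta<1/3$, and put
$$J(G,G')=\sum_{B\in\mathcal B}\frac{P(G\cap B)P(G'\cap B)}{P(B)} .$$
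Let each of $G,G'$ be an increasing or a decreasing set, with probability in $(0,1/2]$. We claim that, for $\eta$ small in terms of $p$,
$$\frac{J(G,G')}{P(G)P(G')}\ \begin{cases}\ge1+c_0/2&\text{if the directions agree,}\\ \le1-c_0/2&\text{if they differ.}\end{cases} \tag{15}$$

On each box, $p$ is constant up to a factor $1+O(\eta)$. Moreover, for any box $B=\prod_iI_i$ and any $T\subset\{1,\dots,d\}$, exchanging coordinates gives
$$|G\cap B|\,|G'\cap B|=\int_B\int_B1_G(x_T,x'_{T^c})\,1_{G'}(x'_T,x_{T^c})\,dx'\,dx. \tag{16}$$

**Different directions.** Say $G$ is increasing and $G'$ is decreasing. Define subsets of the cube
$$G_1=\{x:x+3\eta(\mathbf 1-x)\in G\},\qquad G_1'=\{x:(1-3\eta)x\in G'\}.$$
They are increasing and decreasing respectively, and they contain $G$ and $G'$. By a change of variables, their probabilities exceed those of $G,G'$ by a factor of at most $1+K\eta$.

For each box choose $T=\{i:I_i\subset[1/3,1]\}$. For $i\notin T$ we have $x_i\le2/3$, so $x_i'\le x_i+3\eta(1-x_i)$. For $i\in T$ we have $x_i'\ge(1-3\eta)x_i$. Thus the integrand in (16) is at most $1_{G_1\cap G_1'}(x)$. Summing over boxes and applying Lemma 8 gives
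$$J(G,G')\le(1+K\eta)P(G_1\cap G_1')\le(1-c_0+K\eta)P(G)P(G').$$

**Equal directions.** By reflection, assume both sets are increasing. Extend their indicators by zero to $(-\infty,1]^d$, where they remain increasing. Put $\epsilon_i=|G\cap\{x_i>1-\eta\}|/|G|$, and define $\epsilon_i'$ in the same way for $G'$.

First suppose $\min(\epsilon_i,\epsilon_i')\le\eta^{1/4}$ for all $i$. Take $T=\{i:\epsilon_i'\le\eta^{1/4}\}$, and define subsets of the cube
$$G_1=\{x:x-\eta\mathbf 1_{T^c}\in G\},\qquad G_1'=\{x:x-\eta\mathbf 1_T\in G'\}.$$
These are increasing subsets of $G$ and $G'$. Each loses at most a fraction $d\eta^{1/4}$ of its Lebesgue measure, and hence at most a fraction $K\eta^{1/4}$ of its probability. The integrand in (16) is at least $1_{G_1\cap G_1'}(x)$. So Lemma 8 gives
$$J(G,G')\ge(1-K\eta)P(G_1\cap G_1')\ge(1+c_0-K\eta^{1/4})P(G)P(G').$$

Otherwise $\epsilon_i\epsilon_i'>\eta^{1/2}$ for some $i$. For $x_j\in I_j$, the uniform law on $I_j$ stochastically dominates the uniform law on $[x_j-\eta,x_j]$. Divide (16) by $|B|$ and make this replacement in every coordinate of $x'$. Summing over $B$ and averaging over all $T$ gives
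$$J(G,G')\ge c\int_G\int_{G'}\prod_j\kappa(y_j,y_j')\,dy'\,dy,\qquad\kappa(s,t)=\frac{1_{|s-t|\le\eta}}{2\eta}.$$
For $0\le s\le t\le1$,
$$\int_s^1\int_t^1\kappa\ \ge\ \frac{(1-t)\min(\eta,1-s)}{2\eta}\ \ge\ \tfrac12(1-s)(1-t).$$
The one-dimensional sections of $G$ and $G'$ are upper intervals. So we may replace $\kappa$ by $1/2$ in each coordinate $j\ne i$, one at a time, without increasing the integral. In coordinate $i$, keep only $y_i,y_i'>1-\eta$. This yields
$$J(G,G')\ge c\eta^{-1}\epsilon_i\epsilon_i'|G|\,|G'|\ge c\eta^{-1/2}P(G)P(G').$$
Hence (15) holds for small $\eta$.

Finally, apply (15) to $A_s=\{f>s\}$ and $A_t$, replacing each by its complement when its probability exceeds $1/2$. We obtain
$$Q(a(s),a(t))\ge\tfrac12c_0\,v(A_s)v(A_t).$$
This is trivial when either $v$ vanishes. Since all strata have probability at least $\delta$, we have $\|a(s)\|\le v(A_s)/\delta$. Corollary 4 completes the proof. ∎

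## 5. Sharpness of the criterion

**Nonnegative covariance is necessary.** Take any law of $U$ and any $n$-admissible partition. Adjoin an independent uniform coordinate $U_0$ that is not stratified. For increasing sets $A,A'$ with conditional probability vectors $a,a'$, consider the increasing function
$$f=1_A(U)1_{U_0>1-\epsilon}-1_{(A')^c}(U)1_{U_0<\epsilon}.$$
Let $N_\pm$ count the observations equal to $\pm1$. The positive part of the sum is $N_+-\min(N_+,N_-)$. For fixed $n$, $\mathbb E\min(N_+,N_-)=\mathbb EN_+N_-+O(\epsilon^3)$. Computing the last expectation for both designs gives
$$\mathbb E(S_{\rm iid})_+-\mathbb E(S_{\rm str})_+=n\epsilon^2Q(a,a')+O(\epsilon^3).$$
So if the comparison holds for all increasing functions of $(U,U_0)$, even at one sample size, then $Q(a,a')\ge0$. Corollary 4 says that a uniformly strict form of this necessary condition is sufficient for large $n$.

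**Three colours do not suffice.** Take four equal strata, and any $n$ divisible by $4$. Let $\chi_1,\chi_2,\chi_3=\chi_1\chi_2$ be orthogonal mean-zero sign vectors on the strata, and put $L=n+3$. To generate an observation in stratum $i$, choose a type $j$ uniformly from $\{0,1,2,3\}$. Output $0$ if $j=0$. Otherwise output $L^j$ plus a Bernoulli variable with mean $(1+\chi_j(i))/2$.

Modulo constants, each $a(s)$ is $0$ or some $\chi_j/8$. So the contrasts $Q(\chi_j,\cdot)$ satisfy hypotheses 1–3 with three colours.

Take $\phi(x)=(x-L-L^2-L^3-2)_+$, and condition on the type counts. Their law, and the conditional mean of the sum, are the same for both designs. The loss is affine on the conditional range unless each nonzero type occurs exactly once. In that case its conditional expectation is $1/8$ without stratification, and
$$\frac18\Bigl(1+\frac2{(n-1)(n-2)}\Bigr)$$
with stratification. So the comparison fails for every admissible $n$. In particular, Corollary 4 is false if its covariance hypothesis is weakened to $Q(a(s),a(t))\ge0$.

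**The criterion needs a threshold.** In this example fix $n$, and replace each $\chi_j$ by $(1-3\epsilon)\chi_j+\epsilon(\chi_1+\chi_2+\chi_3)$. For small $\epsilon>0$ the hypotheses of Corollary 4 hold with some $\delta>0$, while the comparison still fails by continuity. Thus the thresholds in Theorem 3 and Corollary 4 must tend to infinity as $\delta\to0$.
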